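\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Dhat}{\widehat{\calD}}
\newcommand{\Ef}{\calE_{\mathrm{f}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
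\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\infl}{\mathrm{inf}}
\newcommand{\defl}{\mathrm{def}}
\newcommand{\lexp}[2]{{}^{#1}\!#2}

\title{The $-^+$ Construction and the Mark Morphism\\ for Biset Functors with Deflations\footnote{MR Subject Classification 19A22, 20C15, 20J15}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The $-^+$-construction and the mark morphism $F_+\to F^+$ of Boltje, Raggi-C\'ardenas and Valero-Elizondo were defined for biset functors without deflations. We determine when this restriction can be lifted. On a subquotient closed class of groups, $F^+$ admits deflations if and only if the prime $p$ acts invertibly on $F(Q)$ whenever $Q\times C_p$ belongs to the class. The mark morphism then commutes with all biset operations. With no hypothesis on $F$ or the base ring, the same conclusion holds for a universal replacement of $F^+$. We also determine the groups at which a Green biset functor can lie strictly above the Burnside ring and inside its ghost ring.
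\end{abstract}

\section{Introduction}

This paper deals with the one biset operation that is missing from the theory of mark morphisms, namely deflation. The model for that theory is the embedding of the Burnside ring $B(G)$ into its ghost ring $B^+(G)=(\prod_{L\le G}\ZZ)^G$, which sends a $G$-set $X$ to its marks $|X^L|$. The marks of a restricted, induced or inflated set are integral combinations of the original marks. For deflation this fails: if $G$ has prime order $p$, then $X$ has $(|X|+(p-1)|X^G|)/p$ orbits. Boltje \cite{Boltje} generalized $B$ and $B^+$ to constructions $F_+$ and $F^+$ for Mackey functors, as a basis for canonical induction formulas. Boltje, Raggi-C\'ardenas and Valero-Elizondo \cite{BRV} carried these over to Bouc's biset functors \cite{Bouc}. Their functor $F_+$ admits all biset operations. However, their construction of $F^+$, and their theorem that the mark morphism $m\colon F_+\to F^+$ is a morphism of biset functors \cite[Theorem~6.1]{BRV}, require all bisets to be right-free. This excludes deflations. Calder\'on \cite{Calderon} gave a fibered version along the same axiomatic lines, Balmer and Mutlu \cite{BalmerMutlu} gave a categorification, and Mutlu \cite{Mutlu} recently developed both constructions and canonical induction for Green categories, again without deflations. If all group orders are invertible in the base ring, then $m$ is bijective and deflations can simply be transported along it. For the Burnside ring the outcome is Bouc's formula for the deflation of idempotents \cite[Theorem~5.2.4]{Bouc}; see also the ghost algebra of Boltje and Danz \cite{BoltjeDanz}.

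\smallskip
Our aim is to settle the question of deflations over arbitrary base rings, where $m$ need be neither injective nor surjective. We keep the axioms of \cite[Theorem~6.1]{BRV} and drop right-freeness. We attach to the category an explicit set of primes, empty if there are no deflations, and show that the theorem holds for all functors over a ring $R$ if and only if these primes are invertible in $R$ (Theorem~\ref{thm ring}). For subquotient closed classes of groups we answer the question for each individual functor: $F^+$ admits the required deflations if and only if $p$ acts invertibly on $F(Q)$ whenever the deflation from $Q\times C_p$ to $Q$ belongs to the category (Theorem~\ref{thm main}). If this condition fails, then $F^+$ has no such structure at all, whether compatible with $m$ or not. To obtain a statement without any hypothesis, one must therefore change the target. We construct a biset functor $F^\sharp$, equal to $F^+$ when there are no deflations, which receives a mark morphism for every $R$ and $F$ and is universal among biset functors mapping to $F^+$ (Theorem~\ref{thm sharp}). It is a coinduced functor. The use of coinduction and of subquotients in this context is due to Co\c{s}kun \cite{Coskun}; see also \cite{Mutlu}.

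\smallskip
Section~2 collects the definitions and results that we need from \cite{BRV}. Section~3 gives a formula for the action of an arbitrary biset on $F^+$ and proves that it is functorial. In the presence of torsion this cannot be read off from $F_+$, and we lift elements to torsion-free functors instead. Section~4 treats subquotient closed classes, and Section~5 treats $F^\sharp$. For a general category and a single functor with torsion we have no numerical criterion, but Section~5 describes all extensions of $F^+$ as subfunctors of $F^\sharp$. Finally, Section~6 extends the results on $F^+$ to Green biset functors. There we also ask whether one can shrink the ghost ring so as to keep both products and deflations. At a group $G$, something larger than $B(G)$ can be kept if and only if $G$ is non-abelian.

\section{Biset Functors and Marks}

In the whole paper, $R$ is a commutative ring and all groups denoted by $G,H,K,L,\ldots$ are finite. Square brackets around a set of orbits denote a set of representatives.

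\begin{nothing}\label{noth bisets} {\em Bisets.}\quad
In the biset category, the morphism group $B(G,H)$ from $H$ to $G$ is free on the classes $[D]$ of the bisets $(G\times H)/D$, with $D\le G\times H$ taken up to conjugacy. We write $p_1(D)$, $p_2(D)$ for the projections of $D$ and $k_1(D)$, $k_2(D)$ for its intersections with $G$ and $H$. The biset is right-free if and only if $k_2(D)=1$. For $E\le H\times K$, let $D*E\le G\times K$ be the composite of the relations $D$ and $E$. Then
\begin{equation}\label{eqn Mackey}
  [D]\circ[E]=\sum_{t\in[p_2(D)\backslash H/p_1(E)]}[D*\lexp{(t,1)}{E}]\,,
\end{equation}
see \cite[Lemma~2.3.24]{Bouc}. The group $k_2(D*E)/k_2(E)$ is isomorphic to a subquotient of $k_2(D)$, and symmetrically for $k_1$. For $K\le H$ we set
\[
  D_K:=D\cap(G\times K)\qquad\text{and}\qquad D*K:=p_1(D_K)\,,
\]
and regard $D_K$ as a subgroup of $(D*K)\times K$. Conjugation by $h\in H$ gives a morphism $c_h$ from $K$ to $\lexp{h}{K}$, which is the identity if $h\in K$. For a biset functor $F$ we abbreviate $F([D])$ to $F(D)$ and $F(c_h)(a)$ to $\lexp{h}{a}$, and we often omit $F$ in front of restrictions and inflations.
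\end{nothing}

\begin{nothing}\label{noth data} {\em The data $(\calG,\calS)$.}\quad
Let $\calG$ be a class of finite groups, and let $\Sigma(G)$ be the set of subgroups of $G$ that belong to $\calG$. For $G,H\in\calG$ let $\calS(G,H)$ be a set of subgroups of $G\times H$, stable under conjugation. We impose Axioms (i)--(iv), (vi) and (vii) of \cite[3.1]{BRV}. They amount to the following, for all $G,H,J\in\calG$, $D\in\calS(G,H)$ and $K\in\Sigma(H)$:

\smallskip
(a) $D*E\in\calS(G,J)$ for all $E\in\calS(H,J)$.

(b) $\Delta(K):=\{(k,k)\mid k\in K\}$ belongs to $\calS(K,H)$.

(c) $p_2(D)\in\calG$, $D*K\in\calG$ and $D_K\in\calS(D*K,K)$.

\smallskip\noindent
Let $\calS_+(G,H)$ consist of all $D\le G\times H$ with $p_1(D)\in\calG$ and $D\in\calS(p_1(D),H)$. The elements $[D]$ with $D$ in $\calS$, resp.\ $\calS_+$, span subcategories $\calD\subseteq\calE$ of the biset category with object class $\calG$. The category $\calE$ is $\calD_+=\calD^+$ in the notation of \cite{BRV}. Its right-free basis elements span a subcategory $\Ef$. Each $\Sigma(G)$ is stable under conjugation, and $\calD$ contains the morphisms $c_g$ between its members. We write $\calF_{\calD,R}$ for the category of additive functors from $\calD$ to $R$-modules, and similarly for other categories.

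The constructions below only use those $D\in\calS(G,H)$ with $p_1(D)=G$. Discarding all others preserves the axioms and does not change $\calE$. {\em We therefore assume from now on that $p_1(D)=G$ for all $D\in\calS(G,H)$.} By (\ref{eqn Mackey}), we then have $[D]\circ[E]=[D*E]$ in $\calD$.
\end{nothing}

\begin{nothing}\label{noth plus} {\em The functors $F_+$ and $F^+$.}\quad
Let $F\in\calF_{\calD,R}$. For $G\in\calG$, the modules $F_+(G)$ and $F^+(G)$ are the cofixed points and the fixed points of $G$ on $\bigoplus_{K\in\Sigma(G)}F(K)$. The class of $b\in F(K)$ in $F_+(G)$ is denoted by $[K,b]_G$. By \cite[Theorem~4.7, Remark~4.8]{BRV}, $F_+$ is a biset functor on $\calE$ with
\begin{equation}\label{eqn F_+}
  F_+(D)([K,b]_H)=\sum_{h\in[p_2(D)\backslash H/K]}\bigl[D*\lexp{h}{K},\,F(D_{\lexp{h}{K}})(\lexp{h}{b})\bigr]_G
\end{equation}
for $D\in\calS_+(G,H)$. Let $\pi_G\colon F_+(G)\to F(G)$ be the projection onto the summand indexed by $G$. The mark homomorphism $m_G\colon F_+(G)\to F^+(G)$ has the components $m_G(x)_L:=\pi_L(\res^G_L x)$. Explicitly,
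\begin{equation}\label{eqn marks}
  m_G([K,b]_G)_L=\sum_{g\in[G/K],\ L\le\lexp{g}{K}}\res^{\lexp{g}{K}}_L(\lexp{g}{b})\,.
\end{equation}

Let $D\in\calS_+(L,H)$ with $k_2(D)=1$, let $P:=p_2(D)$ and $a\in F^+(H)$. Set $\tau_L([D],a):=F(D_P)(a_P)$ if $p_1(D)=L$, and $\tau_L([D],a):=0$ otherwise, and extend additively in the first variable. By \cite[Theorems~5.3 and 6.1]{BRV}, the rule
\begin{equation}\label{eqn F^+}
  F^+(u)(a)_L:=\tau_L(\res^G_L\circ u,\,a)\qquad(L\in\Sigma(G))
\end{equation}
for $u\in\Hom_{\Ef}(H,G)$ makes $F^+$ a functor on $\Ef$, and $m$ is a morphism of functors on $\Ef$. An {\em extension} of $F^+$ is an object of $\calF_{\calE,R}$ whose restriction to $\Ef$ is this functor. We call an extension {\em compatible} if $m$ is a morphism in $\calF_{\calE,R}$.
\end{nothing}

We will use M\"obius inversion as in \cite[Section~2]{Boltje}. For $a\in F^+(H)$, $P\in\Sigma(H)$ and $K\in\Sigma(P)$, set
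\[
  \beta^P_K(a):=\sum_{K\le M\in\Sigma(P)}\mu(K,M)\,\res^M_K(a_M)\ \in F(K)^{N_P(K)}\,,
\]
where $\mu$ is the M\"obius function of $\Sigma(P)$. Note that $\lexp{h}{\beta^P_K(a)}=\beta^{\lexp{h}{P}}_{\lexp{h}{K}}(a)$ for $h\in H$.

\begin{lemma}\label{lem Moebius}
Let $P\in\calG$, and let $K$ run through $[\Sigma(P)/P]$.

\smallskip
{\rm (a)} The maps $\beta^P_K$ define an isomorphism $F^+(P)\to\bigoplus_K F(K)^{N_P(K)}$.

\smallskip
{\rm (b)} If $x=\sum_K[K,b_K]_P$, then $\beta^P_K(m_P(x))=\sum_{n\in[N_P(K)/K]}\lexp{n}{b_K}$.

\smallskip
{\rm (c)} If $b\in F(K)^{N_P(K)}$, then $m_P([K,b]_P)\in[N_P(K):K]\cdot F^+(P)$. Moreover, $|P|\cdot F^+(P)$ is contained in the image of $m_P$.
\end{lemma}

\begin{proof}
The map $\zeta\colon (b_M)_M\mapsto(\sum_{M\ge L}\res^M_L b_M)_L$ is a $P$-equivariant automorphism of $\bigoplus_{M\in\Sigma(P)}F(M)$, and the formulas defining the $\beta^P_K$ give its inverse. Taking fixed points yields (a). Equation~(\ref{eqn marks}) says that $m_P([K,b]_P)=\zeta(\sum_{g\in[P/K]}\lexp{g}{b})$, which yields (b). If $b$ is fixed by $N_P(K)$, then $m_P([K,b]_P)$ is $[N_P(K):K]$ times the element that corresponds to $b$ under (a). This proves (c).
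\end{proof}

\section{The Functor $-^+$ in the Presence of Deflations}\label{sec general}

In this section $(\calG,\calS)$ is as in \ref{noth data}. We extend the definition of $\tau_L$ to all bisets and determine which denominators this requires.

\begin{nothing}\label{noth supplements} {\em Supplements.}\quad
Let $D\in\calS(L,H)$, $P:=p_2(D)$ and $N:=k_2(D)$. We set
\[
  \calK(D):=\{K\in\Sigma(P)\mid KN=P\}=\{K\in\Sigma(P)\mid D*K=L\}\,.
\]
This set is stable under $P$-conjugation. For $K\in\calK(D)$ we have $D_K\in\calS(L,K)$, and we define
\[
  w(D,K):=[N_P(K):K]=[N\cap N_P(K):N\cap K]\,,
\]
a divisor of $|k_2(D)|$. For $(l,h)\in L\times H$ one has
\begin{equation}\label{eqn conj}
  \bigl[(\lexp{(l,h)}{D})_{\lexp{h}{K}}\bigr]\circ c_h=[\lexp{(l,1)}{(D_K)}]=[D_K]\,.
\end{equation}
Choosing $(l,h)\in D$, we see in particular that $[D_K]\circ c_h=[D_K]$ for all $h\in N_P(K)$.
\end{nothing}

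\begin{nothing}\label{noth denominators} {\em Systems of denominators.}\quad
A {\em system of denominators} assigns a unital subring $\ZZ_E\subseteq\QQ$ to each $E\in\calS(L,K)$, for $L,K\in\calG$, depending only on $[E]$, such that

\smallskip
(a) $\ZZ_E\subseteq\ZZ_{E*E'}$ and $\ZZ_{E'}\subseteq\ZZ_{E*E'}$ for composable $E$ and $E'$;

(b) $w(D,K)^{-1}\in\ZZ_{D_K}$ for all $D\in\calS(L,H)$ and $K\in\calK(D)$.

\smallskip\noindent
By (a), the groups $\bigoplus_{[E]}\ZZ_E\cdot[E]\subseteq\QQ\otimes\Hom_{\calD}(K,L)$ are the morphism groups of a category $\Dhat\supseteq\calD$.
\end{nothing}

\begin{definition}\label{def tau}
Let $F\in\calF_{\Dhat,R}$, $D\in\calS_+(L,H)$ and $a\in F^+(H)$. If $p_1(D)\neq L$, set $\tau_L([D],a):=0$. If $p_1(D)=L$, set $P:=p_2(D)$ and
\begin{equation}\label{eqn tau}
  \tau_L([D],a):=\sum_{K\in[\calK(D)/P]}F\bigl(w(D,K)^{-1}[D_K]\bigr)\bigl(\beta^P_K(a)\bigr)\,.
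\end{equation}
By (\ref{eqn conj}), this depends neither on the representatives $K$ nor on the choice of $D$ in its conjugacy class. We extend $\tau_L$ additively and define $F^+(u)$ by (\ref{eqn F^+}) for all $u\in\Hom_{\calE}(H,G)$. The resulting tuple is $G$-fixed, since $\lexp{g}{\tau_L(v,a)}=\tau_{\lexp{g}{L}}(c_g\circ v,a)$ and $c_g\circ\res^G_L=\res^G_{\lexp{g}{L}}$. If $k_2(D)=1$, then $\calK(D)=\{P\}$ and $\beta^P_P(a)=a_P$, so that we recover the definition in \ref{noth plus}.
\end{definition}

\begin{theorem}\label{thm existence}
For every system of denominators and every $F\in\calF_{\Dhat,R}$, Definition~\ref{def tau} gives a compatible extension of $F^+$. One obtains a functor $-^+\colon\calF_{\Dhat,R}\to\calF_{\calE,R}$.
\end{theorem}

\begin{proof}
The maps $F^+(u)$ are $R$-linear, additive in $u$ and natural in $F$, and they agree on $\Ef$ with those in \ref{noth plus}. It remains to show that they commute with $m$ and respect composition. For this we may assume that $R=\ZZ$.

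\smallskip
We first show that $F^+(u)\circ m_H=m_G\circ F_+(u)$ for $u\in\Hom_{\calE}(H,G)$. By the definition of $m_G$, it suffices to prove
\begin{equation}\label{eqn top}
  \tau_L([D],m_H(x))=\pi_L(F_+(D)(x))
\end{equation}
for $x\in F_+(H)$ and $D\in\calS_+(L,H)$. If $p_1(D)\ne L$, both sides vanish. Otherwise $[D]=[D_P]\circ\res^H_P$ with $P=p_2(D)$. Since $m$ commutes with restrictions, we may assume that $H=P$. Write $x=\sum_K[K,b_K]_P$ with $K\in[\Sigma(P)/P]$. By (\ref{eqn F_+}), the right side of (\ref{eqn top}) is the sum of the elements $F(D_K)(b_K)$ with $K\in\calK(D)$. For such $K$ and $w:=w(D,K)$, Lemma~\ref{lem Moebius}(b) and \ref{noth supplements} give
\[
  F(w^{-1}[D_K])\bigl(\beta^P_K(m_P(x))\bigr)=\sum_{n\in[N_P(K)/K]}F(w^{-1}[D_K]\circ c_n)(b_K)=F(D_K)(b_K)\,.
\]
This proves (\ref{eqn top}).

\smallskip
Next let $a\in F^+(H)$. We construct a morphism $\varphi\colon F'\to F$ in $\calF_{\Dhat,\ZZ}$ such that $F'$ has torsion-free values and $a$ is in the image of $F'^+(H)$. Let $K\in[\Sigma(H)/H]$. The group $N_H(K)$ acts on the functor $\Hom_{\Dhat}(K,-)$ by precomposition with the $c_n$. Let $F_K$ be the functor of cofixed points. The action permutes the basis elements $[E]$, and it preserves the rings $\ZZ_E$ by \ref{noth denominators}(a). Hence $F_K(L)$ is a direct sum of groups $\ZZ_E$, one for each orbit, and is torsion-free. The class $e_K\in F_K(K)$ of $\id_K$ is fixed by $N_H(K)$. Since $a_K$ is fixed by $N_H(K)$, the rule $v\mapsto F(v)(a_K)$ induces a morphism $F_K\to F$ that sends $e_K$ to $a_K$. Let $F':=\bigoplus_K F_K$, and let $\varphi$ be the sum of these morphisms. Then $a'_{\lexp{h}{K}}:=\lexp{h}{e_K}$ defines an element $a'\in F'^+(H)$ that is mapped to $a$.

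\smallskip
Finally, let $u\in\Hom_{\calE}(H,G)$ and $v\in\Hom_{\calE}(G,J)$. Since $F'_+$ is a functor, the first part shows that $F'^+(v\circ u)$ and $F'^+(v)\circ F'^+(u)$ agree on the image of $m_H$. This image contains $|H|a'$ by Lemma~\ref{lem Moebius}(c). As $F'^+(J)$ is torsion-free, the two maps agree on $a'$. Applying $\varphi$, we obtain $F^+(v\circ u)(a)=F^+(v)(F^+(u)(a))$.
\end{proof}

The next theorem shows that the denominators in (\ref{eqn tau}) cannot be avoided. Let $\Pi(\calG,\calS)$ be the set of primes that divide one of the numbers $w(D,K)$. The {\em constant functor} on $\calD$ has value $R$ at every group and sends every $[D]$ to the identity.

\begin{theorem}\label{thm ring}
Let $(\calG,\calS)$ be as in \ref{noth data}.

\smallskip
{\rm (a)} The following are equivalent:

\quad{\rm (i)} Every prime in $\Pi(\calG,\calS)$ is invertible in $R$.

\quad{\rm (ii)} $F^+$ has a compatible extension for every $F\in\calF_{\calD,R}$.

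\quad{\rm (iii)} $F^+$ has a compatible extension when $F$ is the constant functor.

\smallskip
{\rm (b)} Let $F\in\calF_{\calD,R}$ have $\ZZ$-torsion-free values. Then $F^+$ has a compatible extension if and only if
\begin{equation}\label{eqn divisible}
  F(D_K)\bigl(F(K)^{N_{p_2(D)}(K)}\bigr)\subseteq w(D,K)\cdot F(L)
\end{equation}
for all $L,H\in\calG$, $D\in\calS(L,H)$ and $K\in\calK(D)$. In this case it is unique.

\smallskip
{\rm (c)} Every prime in $\Pi(\calG,\calS)$ divides $|k_2(D)|$ for some $D$ in $\calS$. If $\calG$ is closed under subgroups, the converse holds as well.
\end{theorem}

\begin{proof}
We first show that (\ref{eqn divisible}) holds for any $F$ such that $F^+$ has a compatible extension. Let $P:=p_2(D)$ and $b\in F(K)^{N_P(K)}$. By Lemma~\ref{lem Moebius}(c), we can write $m_P([K,b]_P)=w(D,K)\,y$ with $y\in F^+(P)$. Then
\[
  F(D_K)(b)=m_L\bigl(F_+(D_P)([K,b]_P)\bigr)_L=w(D,K)\cdot F^+(D_P)(y)_L\,,
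\]
as claimed.

\smallskip
(a) Assume (i), and let every $\ZZ_E$ be the ring generated by the inverses of the primes in $\Pi(\calG,\calS)$. Then each $F\in\calF_{\calD,R}$ extends to $\Dhat$ by $F(z[E]):=zF(E)$, and Theorem~\ref{thm existence} gives (ii). Clearly (ii) implies (iii). For the constant functor, (\ref{eqn divisible}) says that $w(D,K)$ is a unit of $R$. So (iii) implies (i).

\smallskip
(b) Assume (\ref{eqn divisible}). Apply Theorem~\ref{thm existence} to $\QQ\otimes F$, with $\ZZ_E=\QQ$ for all $E$. By (\ref{eqn tau}) and (\ref{eqn divisible}), the submodules $F^+(G)\subseteq(\QQ\otimes F)^+(G)$ form a subfunctor, and this is a compatible extension. Uniqueness follows from Lemma~\ref{lem Moebius}(c).

\smallskip
(c) The first statement was noted in \ref{noth supplements}. If $\calG$ is closed under subgroups and $D\in\calS(L,H)$, then $D':=\Delta(1)*D=1\times k_2(D)$ lies in $\calS(1,H)$, and $w(D',1)=|k_2(D)|$.
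\end{proof}

\begin{remark}
(a) Without deflations $\Pi(\calG,\calS)$ is empty, and Part~(a) specializes to \cite[Theorem~6.1]{BRV}.

\smallskip
(b) Let $\calG$ be closed under subgroups, let $F$ be the constant functor over $\QQ$, let $[D]=\defl^P_{P/N}$, and let $a$ be the characteristic function of $\{P\}$. Then (\ref{eqn tau}) becomes $|P|^{-1}\sum_{KN=P}|K|\mu(K,P)$. This is Bouc's number $m_{P,N}$, cf.~\cite[Theorem~5.2.4]{Bouc}.

\smallskip
(c) For arbitrary $R$ and $F$, the multiples $|k_2(D)|\cdot[D]$ still act on $F^+$. They span a subcategory of $\calE$ containing $\Ef$, because $|k_2(D*E)|$ divides $|k_2(D)|\cdot|k_2(E)|$. On this subcategory all coefficients in (\ref{eqn tau}) are integers, and the proof of Theorem~\ref{thm existence} applies with $\calD$ in place of $\Dhat$. The factor $|k_2(D)|$ is optimal for every $D\le G\times H$ with $p_1(D)=G$. In fact, $[D]$ sends the characteristic function of the trivial subgroup in $B^+(H)$ to an element of $\QQ B(G)$ whose mark at $1$ is $|k_2(D)|^{-1}$.
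\end{remark}

\section{Subquotient Closed Classes}\label{sec closed}

We now specialize to the usual setting of globally defined functors, cf.~\cite{Webb}. Here the question can be decided for every single functor.

\begin{nothing}\label{noth XY} {\em The data $(\calG,\calX,\calY)$.}\quad
Let $\calG$, $\calX$ and $\calY$ be non-empty classes of finite groups that are closed under isomorphisms and subquotients. Assume that $\calX$ and $\calY$ are also closed under extensions. Set
\[
  \calS(G,H):=\{D\le G\times H\mid p_1(D)=G,\ k_1(D)\in\calX,\ k_2(D)\in\calY\}\,.
\]
By \ref{noth bisets}, the axioms in \ref{noth data} hold. The category $\calE$ is generated by all isogations, restrictions and inductions, the inflations with kernel in $\calX$ and the deflations with kernel in $\calY$. For $Q\in\calG$ set
\[
  \Pi(Q):=\{p\text{ prime}\mid C_p\in\calY\text{ and }Q\times C_p\in\calG\}\,.
\]
If $Q'$ is a subquotient of $Q$, then $\Pi(Q)\subseteq\Pi(Q')$.
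\end{nothing}

\begin{theorem}\label{thm main}
Let $(\calG,\calS)$ be as in \ref{noth XY}. For $F\in\calF_{\calD,R}$ the following are equivalent:

\smallskip
{\rm (i)} For all $Q\in\calG$ and $p\in\Pi(Q)$, multiplication by $p$ is bijective on $F(Q)$.

{\rm (ii)} $F^+$ has a compatible extension.

{\rm (iii)} $F^+$ has an extension.

{\rm (iv)} For every deflation $\defl^G_{G/N}$ in $\calE$ there is an additive map $f\colon F^+(G)\to F^+(G/N)$ with $f\circ m_G=m_{G/N}\circ F_+(\defl^G_{G/N})$.

\smallskip\noindent
If they hold, then a compatible extension is given by (\ref{eqn F^+}) and (\ref{eqn tau}), where the division by $w(D,K)$ is carried out in $F(L/k_1(D))$, before inflating to $L$.
\end{theorem}

\begin{proof}
Assume (i). For $E\in\calS(L,K)$ set $q(E):=L/k_1(E)\cong p_2(E)/k_2(E)$, and let $\ZZ_E$ be the ring generated by the inverses of the primes in $\Pi(q(E))$. We check that this is a system of denominators. One has $k_1(E)\le k_1(E*E')$ and $k_2(E')\le k_2(E*E')\le p_2(E*E')\le p_2(E')$. So $q(E*E')$ is a subquotient of both $q(E)$ and $q(E')$, and \ref{noth denominators}(a) holds. Now let $D\in\calS(L,H)$, $N:=k_2(D)$ and $K\in\calK(D)$, and let $p$ be a prime dividing $w(D,K)$. By Cauchy's theorem there is a subgroup $N_1\le N$ that normalizes $K$ and contains $N\cap K$ as a normal subgroup of index $p$. Since $[K,N_1]\le N\cap K$, we obtain
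\[
  KN_1/(N\cap K)\ \cong\ K/(N\cap K)\times N_1/(N\cap K)\ \cong\ q(D_K)\times C_p\,.
\]
This group lies in $\calG$, and $C_p\in\calY$ because $N\in\calY$. Thus $p\in\Pi(q(D_K))$, and \ref{noth denominators}(b) holds.

Next we extend $F$ to $\Dhat$. For $E\in\calS(L,K)$ and $Q:=q(E)$, let $\bar E$ be the image of $E$ in $Q\times K$. Then $\bar E\in\calS(Q,K)$ and $[E]=\infl^L_Q\circ[\bar E]$. By (i), $F(Q)$ is a $\ZZ_E$-module, so we can set
\[
  F(z[E]):=\infl^L_Q\circ z\circ F(\bar E)\qquad(z\in\ZZ_E)\,.
\]
To see that this respects composition, let $E'\in\calS(K,J)$, $E'':=E*E'$, $Q':=q(E')$ and $Q'':=q(E'')$. Let $Y$ be the image of $E$ in $Q''\times Q'$. Since $k_1(E'')=E*k_1(E')$, we have $Y\in\calS(Q'',Q')$ and
\[
  [\bar E]\circ\infl^K_{Q'}=\infl^Q_{Q''}\circ[Y]\,,\qquad [Y]\circ[\bar E']=[\bar E'']\,.
\]
An additive map between two modules over a subring of $\QQ$ is linear over that subring. Hence, for $z\in\ZZ_E$ and $z'\in\ZZ_{E'}$,
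\begin{align*}
  F(z[E])\circ F(z'[E'])&=\infl^L_Q\circ z\circ\infl^Q_{Q''}\circ F(Y)\circ z'\circ F(\bar E')\\
  &=\infl^L_{Q''}\circ zz'\circ F(\bar E'')=F(zz'[E''])\,.
\end{align*}
So $F\in\calF_{\Dhat,R}$, and Theorem~\ref{thm existence} gives (ii) and the last statement.

\smallskip
Clearly (ii) implies (iii) and (iv). Now assume (iii) or (iv). Let $p\in\Pi(Q)$ and $G:=Q\times C_p$. We identify $Q$ with $Q\times1$ and with $G/C_p$, so that $\defl^G_Q\circ\ind_Q^G=\id_Q$. Define $j\colon F(Q)\to F^+(G)$ by $j(b)_L:=\res^Q_L(b)$ if $L\le Q$, and $j(b)_L:=0$ otherwise. By (\ref{eqn marks}),
\[
  p\cdot j(b)=m_G([Q,b]_G)=F^+(\ind_Q^G)\bigl(m_Q([Q,b]_Q)\bigr)\,.
\]
In case (iii) set $f:=F^+(\defl^G_Q)$, and in case (iv) let $f$ be the given map. In both cases $f(p\cdot j(b))=m_Q([Q,b]_Q)$, and the $Q$-component of this element is $b$. So the additive map $b\mapsto f(j(b))_Q$ is inverse to multiplication by $p$ on $F(Q)$, and (i) holds.
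\end{proof}

\begin{example}
(a) If $\calG$, $\calX$ and $\calY$ consist of all finite groups, then $\calE$ is the whole biset category. The functor $F^+$ extends to it if and only if all values of $F$ are $\QQ$-vector spaces. In particular, the ghost rings of the Burnside ring, the monomial Burnside ring and the global representation ring (see \cite[Example~4.9]{BRV}) have no extension over $\ZZ$.

\smallskip
(b) If $\calG$ consists of all finite groups and $\calX=\calY$ of all $p'$-groups, then $\calE$ is the $p$-bifree biset category of \cite{CoskunYilmaz}. Here $F^+$ extends if and only if all values of $F$ are $\ZZ_{(p)}$-modules. This covers all functors over the $p$-adic integers or over a field of characteristic $p$, although $m$ is in general not bijective for them.

\smallskip
(c) If $\calG$ consists of the cyclic $p$-groups and $C_p\in\calY$, then $F^+$ extends if and only if $p$ acts invertibly on $F(1)$. There is no condition on the other values of $F$.
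\end{example}

\section{The Functor $-^\sharp\colon\calF_{\calD,R}\to\calF_{\calE,R}$}\label{sec sharp}

In this section $(\calG,\calS)$ is as in \ref{noth data}, and $R$ and $F\in\calF_{\calD,R}$ are arbitrary. When the marks of the deflations of an element cannot be computed from its own marks, one can record them separately. For a homomorphism $\eta\colon L\to M$, let $\eta^*\in B(L,M)$ and $\eta_*\in B(M,L)$ be the basis elements given by the graph of $\eta$.

\begin{definition}\label{def sharp}
For $G\in\calG$, let $F^\sharp(G)$ be the $R$-module of all families $\theta=(\theta_L)_{L\in\calG}$ of additive maps $\theta_L\colon\Hom_{\calE}(G,L)\to F(L)$ such that

\smallskip
(a) $\theta_L([D])=0$ whenever $p_1(D)\ne L$;

(b) $\theta_L(\eta^*\circ u)=F(\eta^*)(\theta_M(u))$ for all $u\in\Hom_{\calE}(G,M)$ and all epimorphisms $\eta\colon L\to M$ with $\eta^*$ in $\calD$.

\smallskip\noindent
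(If $\calG$ is a proper class, one works in a larger universe. In the situation of \ref{noth XY} this is unnecessary, by Proposition~\ref{prop sections}.) For $v\in\Hom_{\calE}(H,G)$ and $\theta\in F^\sharp(H)$, set $(F^\sharp(v)\theta)_L(u):=\theta_L(u\circ v)$. This family satisfies (a) by (\ref{eqn Mackey}), and it clearly satisfies (b). Thus $F^\sharp\in\calF_{\calE,R}$, functorially in $F$. Finally, define
\[
  \rho_G\colon F^\sharp(G)\to F^+(G)\,,\qquad\theta\mapsto\bigl(\theta_L(\res^G_L)\bigr)_{L\in\Sigma(G)}\,.
\]
The tuple is $G$-fixed by (b), applied to conjugation isomorphisms.
\end{definition}

\begin{theorem}\label{thm sharp}
{\rm (a)} The maps $\rho_G$ form a morphism $\rho\colon F^\sharp\to F^+$ of functors on $\Ef$.

\smallskip
{\rm (b)} Let $A\in\calF_{\calE,R}$, and let $\psi\colon A\to F^+$ be a morphism of functors on $\Ef$. Then there is a unique morphism $\psi^\sharp\colon A\to F^\sharp$ in $\calF_{\calE,R}$ with $\rho\circ\psi^\sharp=\psi$.

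\smallskip
{\rm (c)} The mark morphism lifts uniquely to a morphism $m^\sharp\colon F_+\to F^\sharp$ in $\calF_{\calE,R}$. If $\calE=\Ef$, then $\rho$ is an isomorphism and identifies $m^\sharp$ with $m$.
\end{theorem}

\begin{proof}
(a) Let $\theta\in F^\sharp(H)$, and let $D\in\calS_+(L,H)$ with $k_2(D)=1$. If $p_1(D)=L$, then $[D]=[D_P]\circ\res^H_P$ with $P=p_2(D)$, and $D_P$ is the graph of an epimorphism $L\to P$. So Definition~\ref{def sharp} gives, whether or not $p_1(D)=L$,
\begin{equation}\label{eqn theta tau}
  \theta_L([D])=\tau_L([D],\rho_H(\theta))\,.
\end{equation}
For $v\in\Hom_{\Ef}(H,G)$ it follows that
\[
  \rho_G(F^\sharp(v)\theta)_L=\theta_L(\res^G_L\circ v)=F^+(v)(\rho_H(\theta))_L\,.
\]

(b) Every $\theta\in F^\sharp(G)$ satisfies $\theta_L(u)=\rho_L(F^\sharp(u)\theta)_L$. Hence $\psi^\sharp$ must be given by
\[
  \psi^\sharp_G(x)_L(u):=\psi_L(A(u)(x))_L\,.
\]
We check that this defines an element of $F^\sharp(G)$. If $p_1(D)\neq L$, then $[D]$ factors through $\ind_{p_1(D)}^L$. The morphism $\psi$ commutes with this induction, and by (\ref{eqn F^+}) a properly induced element of $F^+(L)$ has $L$-component $0$. This gives \ref{def sharp}(a). Likewise, $\psi$ commutes with $\eta^*$, and $F^+(\eta^*)(a)_L=F(\eta^*)(a_M)$ for an epimorphism $\eta\colon L\to M$. This gives \ref{def sharp}(b). By construction $\psi^\sharp$ commutes with all morphisms of $\calE$, and $\rho\circ\psi^\sharp=\psi$ because $\psi$ commutes with restrictions.

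\smallskip
(c) For the first statement apply (b) to $m$. If $\calE=\Ef$, then $\rho$ is injective by (\ref{eqn theta tau}), and it is surjective by (b) applied to the identity of $F^+$.
\end{proof}

\begin{corollary}
The extensions of $F^+$ correspond bijectively to the subfunctors $A\subseteq F^\sharp$ on $\calE$ that $\rho$ maps bijectively onto $F^+$. An extension is compatible if and only if $A$ contains the image of $m^\sharp$.
\end{corollary}

\begin{proof}
Given an extension, the identity of $F^+$ lifts to a section $\sigma$ of $\rho$ in $\calF_{\calE,R}$, and we let $A$ be its image. Given $A$, we transport its structure along $\rho$. These constructions are mutually inverse, by the uniqueness in Theorem~\ref{thm sharp}(b). The same uniqueness shows that $m$ is a morphism on $\calE$ if and only if $\sigma\circ m=m^\sharp$. Since $\rho$ is injective on $A$, this holds if and only if $A$ contains the image of $m^\sharp$.
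\end{proof}

\begin{proposition}\label{prop sections}
Let $(\calG,\calS)$ be as in \ref{noth XY}. Evaluation at the morphisms $\defl^T_{T/N}\circ\res^G_T$ is an isomorphism
\[
  F^\sharp(G)\cong\Bigl(\prod_{N\trianglelefteq T\le G,\ N\in\calY}F(T/N)\Bigr)^G\,.
\]
Under this isomorphism, $\rho_G$ is the projection onto the components with $N=1$.
\end{proposition}

\begin{proof}
By Goursat's lemma, the groups $D\in\calS(L,G)$ correspond to the triples $(T,N,\eta)$, where $(T,N)=(p_2(D),k_2(D))$ is as in the product and $\eta\colon L\to T/N$ is an epimorphism with kernel in $\calX$. One has $[D]=\eta^*\circ\defl^T_{T/N}\circ\res^G_T$. So $\theta$ is determined by the indicated values, and these form a $G$-fixed tuple by \ref{def sharp}(b).

Conversely, let $(a_{T,N})$ be a $G$-fixed tuple. Set $\theta_L([D]):=F(\eta^*)(a_{T,N})$ if $p_1(D)=L$, and $\theta_L([D]):=0$ otherwise. Conjugating $D$ by $(l,g)$ replaces the triple by $(\lexp{g}{T},\lexp{g}{N},c_g\eta c_l^{-1})$, so $\theta_L$ is well defined. Let $\varphi\colon L'\to L$ be an epimorphism with kernel in $\calX$. Then $\varphi^*\circ[D]$ is a basis element with first projection $\varphi^{-1}(p_1(D))$, and if $p_1(D)=L$ it corresponds to $(T,N,\eta\varphi)$. Thus $\theta\in F^\sharp(G)$.
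\end{proof}

For the Burnside ring, $m^\sharp$ sends a $G$-set $X$ to the numbers $|(N\backslash X)^T|$.

\section{Multiplicative Structures}

Following \cite[Definition~7.2]{BRV}, a {\em Green biset functor} is a biset functor whose values are $R$-algebras and which satisfies two conditions for each group homomorphism $\varphi$. If $\varphi^*$ belongs to the category, it acts as an algebra homomorphism. If $\varphi_*$ belongs to it as well, then
\begin{equation}\label{eqn Frobenius}
  \varphi_*(a\cdot\varphi^*b)=\varphi_*(a)\cdot b\qquad\text{and}\qquad\varphi_*(\varphi^*b\cdot a)=b\cdot\varphi_*(a)\,.
\end{equation}
Let $F$ be a Green biset functor on $\calD$. By \cite[Theorem~7.3]{BRV}, $F_+$ is a Green biset functor on $\calE$, the componentwise product makes $F^+$ a Green biset functor on $\Ef$, and the maps $m_G$ are algebra homomorphisms.

\begin{theorem}
Let $F$ be a Green biset functor on $\calD$ over $R$. Assume that Condition~{\rm (i)} of Theorem~\ref{thm ring}(a) holds, or that $(\calG,\calS)$ is as in \ref{noth XY} and Condition~{\rm (i)} of Theorem~\ref{thm main} holds. Then the extension of $F^+$ constructed there is a Green biset functor on $\calE$, and $m$ is a morphism of Green biset functors.
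\end{theorem}

\begin{proof}
Only (\ref{eqn Frobenius}) remains to be shown, and by symmetry we treat the first identity. It is preserved under composition of homomorphisms and is known for inclusions. So let $\varphi\colon H\to G$ be surjective. For $L\in\Sigma(G)$, let $\psi\colon L'\to L$ be the restriction of $\varphi$ to $L':=\varphi^{-1}(L)$. Then $\res^G_L\circ\varphi_*=\psi_*\circ\res^H_{L'}$ and $\res^H_{L'}\circ\varphi^*=\psi^*\circ\res^G_L$. Hence it suffices to compare the $G$-components. Under either hypothesis, (\ref{eqn tau}) reads
\[
  (\varphi_*a)_G=\sum_K[N_H(K):K]^{-1}\,(\varphi|_K)_*\bigl(\beta^H_K(a)\bigr)\,,
\]
where $K$ runs through the conjugacy classes in $\Sigma(H)$ with $\varphi(K)=G$, and the indices act invertibly on $F(G)$. For such $K$ and for $K\le M\in\Sigma(H)$, we have $\varphi(M)=G$ and therefore $\res^M_K((\varphi^*b)_M)=(\varphi|_K)^*(b_G)$. It follows that
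\[
  \beta^H_K(a\cdot\varphi^*b)=\beta^H_K(a)\cdot(\varphi|_K)^*(b_G)\,.
\]
Now apply (\ref{eqn Frobenius}) for $F$ and $\varphi|_K$ to each summand.
\end{proof}

For the rest of the paper we work with all finite groups and all bisets, and we identify $B^+(G)$ with the set of elements of $\QQ B(G)$ that have integral marks. By Theorem~\ref{thm main}, $B^+$ is not a biset functor. One may hope to find a smaller ghost ring that is. We call a biset subfunctor $A\subseteq\QQ B$ a {\em Green order} if every $A(G)$ is a ring with $B(G)\subseteq A(G)\subseteq B^+(G)$.

\begin{theorem}\label{thm rigid}
Let $G$ be a finite group. Then $A(G)=B(G)$ for every Green order $A$ if and only if $G$ is abelian.
\end{theorem}

\begin{proof}
Let $G$ be abelian and let $A$ be a Green order. For $x,y\in A(G)$, the external product $x\times y$ is the product of two inflations, so it lies in $A(G\times G)$. Let $x\star y\in A(G)$ be its deflation along the multiplication map $G\times G\to G$. Then $[G/H]\star[G/H']=[G/HH']$. Hence, for each $K\le G$, the linear form
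\[
  z_K\colon\ \sum_H c_H[G/H]\mapsto\sum_{H\le K}c_H
\]
is multiplicative for $\star$. So $z_K(A(G))$ is a subring of $\QQ$ that is finitely generated as a group, and it must be $\ZZ$. By induction on $|H|$, all coefficients $c_H$ of an element of $A(G)$ are integers.

\smallskip
Now let $G$ be non-abelian, and let $H$ be a non-abelian subquotient of $G$ of minimal order. Set $M:=[H,H]$. All proper subgroups of $H$ are abelian. By the classification of Miller and Moreno \cite{MillerMoreno}, one of the following holds for some prime $p$:

\smallskip
(I) $H$ is a $p$-group, $|M|=p$, and $H/Z(H)\cong C_p\times C_p$.

(II) $H=M\rtimes C$, where $M$ is an elementary abelian $p'$-group and $C$ is a cyclic $p$-group that acts irreducibly on $M$, with $C^p$ central in $H$.

\smallskip\noindent
In case (II) we have $|C|=p$, since all proper quotients of $H$ are abelian. So the non-trivial elements of $C$ fix no non-trivial element and no non-trivial character of $M$. In both cases we set
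\[
  x:=\frac1p\bigl([H/1]-[H/M]\bigr)\qquad\text{and}\qquad A(L):=\sum_{n\ge0}B(L,H^n)\cdot x^{\times n}\subseteq\QQ B(L)\,.
\]
Then $A$ is a biset subfunctor containing $B$. It is closed under external products, and hence under products. Inflating and inducing $x$ to $G$ gives an element $\frac1p([G/K]-[G/K'])$ with $K<K'$, so that $A(G)\ne B(G)$. It remains to show that all marks of elements of $A(L)$ are integers. By the decomposition of transitive bisets into elementary ones \cite[Lemma~2.3.26]{Bouc}, these marks are integral combinations of the numbers
\[
  c:=|(N\backslash x^{\times n})^T|\,,\qquad N\trianglelefteq T\le H^n\,,
\]
where the notation is extended linearly from sets. We show that $c\in\ZZ$.

\smallskip
Write $V:=M^n$ additively. For $I\subseteq\{1,\ldots,n\}$, let $V^I$ be the subgroup supported on $I$, which is normal in $H^n$. Then $x^{\times n}=p^{-n}\sum_I(-1)^{|I|}[H^n/V^I]$. The set $H^n/V^I$ has $[H^n:TV^I]$ orbits under $T$, all with stabilizer $T\cap V^I$. Each of them contributes one $T$-fixed $N$-orbit if $(T\cap V^I)N=T$, and none otherwise. Set $V_T:=T\cap V$ and $V_N:=N\cap V$. If $V_TN\ne T$, then $c=0$. So assume that $V_TN=T$. Then $T/N$ is abelian, whence $[T,T]\le V_N$. Moreover, $(T\cap V^I)N=T$ if and only if $V_T\subseteq V_N+V^I$. Since $[H^n:TV^I]=[H^n:TV]\cdot[V:V_T+V^I]$, we obtain
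\[
  c=p^{-n}\,[H^n:TV]\cdot s\,,\qquad s:=\sum_{I:\ V_T\subseteq V_N+V^I}(-1)^{|I|}\,[V:V_N+V^I]\,.
\]

Assume that (I) holds, so that $V=\FF_p^n$. If $V_N$ contains $V^{\{i\}}$ for some $i$, then the terms of $s$ for $I\not\ni i$ and $I\cup\{i\}$ cancel, and $c=0$. Otherwise, let $k$ be an infinite field containing $\FF_p$. A $k$-vector space is not a finite union of proper subspaces. So there is a linear form $(\lambda_1,\ldots,\lambda_n)$ on $k^n$ that vanishes on $V_N$ and has all $\lambda_i\neq0$. The commutator map is a non-degenerate alternating form on $H/Z(H)$. Let $\omega_i$ be this form on the $i$-th factor of $(H/Z(H))^n$. Then $\sum_i\lambda_i\omega_i$ is a non-degenerate alternating form on $k^{2n}$. Since $[T,T]\le V_N$, the image of $T$ in $(H/Z(H))^n$ spans a totally isotropic subspace, and so has order at most $p^n$. Thus $p^n$ divides $[H^n:T\,Z(H)^n]$, which divides $[H^n:TV]$, and $c\in\ZZ$.

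\smallskip
Finally assume that (II) holds. Let $\bar T$ be the image of $T$ in $C^n$. Then $[H^n:TV]=p^n/|\bar T|$, so we need to show that $|\bar T|$ divides $s$. Let $J$ be the set of coordinates on which $\bar T$ projects non-trivially, and let $J'$ be its complement. By coprime action, $V^{J'}=C_V(\bar T)$ and $V^J=[V,\bar T]$, and the $\bar T$-submodules $V_T$ and $V_N$ split along $V=V^{J'}\oplus V^J$. Since $[V_T,\bar T]\le[T,T]\le V_N$, they have the same component $W$ in $V^J$. Hence the condition $V_T\subseteq V_N+V^I$ only involves $I\cap J'$, and $s$ is an integral multiple of
\[
  \sum_{I\subseteq J}(-1)^{|I|}\,[V^J:W+V^I]\,.
\]
By inclusion and exclusion, this is the number of characters of $V^J$ that are trivial on $W$ and non-trivial on each factor $V^{\{i\}}$ with $i\in J$. The group $\bar T$ acts freely on the set of these characters. So $|\bar T|$ divides $s$, and $c\in\ZZ$.
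\end{proof}

\end{document}
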